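\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,enumitem,hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\El}{\mathsf{E}}
\newcommand{\Ec}{\mathsf{E}^{\mathrm{calm}}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\dist}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{\LARGE Electric fields, volume growth, and the optimal tail of extra head schemes on finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
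\maketitle

\begin{abstract}
Toss a coin at each element of an infinite finitely generated group. An extra head scheme selects a head $X$ so that the other coins, seen from $X$, are still independent with their original law. Holroyd and Peres asked how small the tail of $|X|$ can be on groups other than $\Z^d$. We answer this question for every finitely generated group. Let $V(r)$ be the volume of a ball. On a transient group, the smallest possible value of $\P(|X|>r)$ is $\exp(-\Theta(V(r)))$, and a single scheme achieves $C\exp(-cV(r/40))$ for all $r$ at once. The latter bound also holds for factor matchings of a Poisson process. On a recurrent group the optimal tail is polynomial. The main new case is that of amenable groups of superpolynomial growth.

We follow the passage from dyadic fluctuations to an electric field, and from that field to a transport, used in the plane by Huesmann and Lebl\'e \cite{HL}. We let the range of the transport adapt to the local size of the field, so that neither a tiling nor an expansion property is needed.
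\end{abstract}

\section{Introduction}
\subsection{Setting and main results}
Let $G$ be an infinite group with identity $e$ and a finite symmetric generating set. We write $|g|$ for the word length, $\dist(x,y):=|x^{-1}y|$, $B_r:=\{g:|g|\le r\}$ and $V(r):=|B_r|$. We call $G$ \emph{transient} or \emph{recurrent} according to the simple random walk on its Cayley graph.

We place i.i.d.\ masses $\omega=(\omega_x)_{x\in G}$ on the group, and assume that
\begin{equation}\label{eq:ass}
\omega_e\ge0,\qquad \E\,\omega_e=1,\qquad q:=\P(\omega_e=0)>0,\qquad \E\, e^{a\omega_e}<\infty\ \text{ for some }a>0.
\end{equation}
The main examples are Poisson variables of mean $1$, and coin tosses $\omega=\eta/p$ with $\eta_x$ Bernoulli of parameter $p\in(0,1)$. The group acts by $(g\omega)_x:=\omega_{g^{-1}x}$.

\begin{description}
\item[(Rules)] A \emph{transport rule} is a measurable family $T=T_\omega:G\times G\to[0,\infty)$ which is equivariant, $T_{g\omega}(gx,gy)=T_\omega(x,y)$, and satisfies almost surely
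\begin{equation}\label{eq:marg}
\sum_y T(x,y)=1\ \text{ for all }x,\qquad \sum_x T(x,y)=\omega_y\ \text{ for all }y.
\end{equation}
Thus the site $x$ receives the amount $T(x,y)$ from the mass located at $y$.
\item[(Tails)] Given a rule $T$, draw $X\in G$ with $\P(X=y\mid\omega)=T_\omega(e,y)$, and set
\[
\tau_T(r):=\P(|X|>r),\qquad \tau^*(r):=\inf_T\tau_T(r).
\]
For coin tosses these variables $X$ are exactly the extra head schemes, see Section \ref{sec:rules}.
\item[(Holes)] If $\omega$ vanishes on $B_r$, then $|X|>r$. Hence $\tau^*(r)\ge q^{V(r)}$.
\end{description}

One of the open problems of Holroyd and Peres \cite{HP} asks for the optimal tail on groups other than $\Z^d$, with distances measured in a Cayley graph. We show that on every transient group the holes are the only obstruction, up to a constant in the exponent.

Our starting point is the chain of implications proved in the plane in \cite{HL}. There, summability of the rescaled number variance over dyadic scales yields a stationary electric field, and that field yields a transport to the uniform measure. On a group, the corresponding variance is
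\[
\sigma(r):=r^2\operatorname{Var}\Big(\frac1{V(r)}\sum_{x\in B_r}\omega_x\Big)=\operatorname{Var}(\omega_e)\,\frac{r^2}{V(r)},
\]
and $\sum_j\sigma(2^j)$ converges precisely when $G$ is transient. The conclusion of \cite{HL} is a second moment bound. To reach the hole probability, we route the field with jumps whose length depends on its local size.

\subsubsection*{From the electric field to one rule for all radii}
\begin{theorem}\label{th:one}
If $G$ is transient, there is a transport rule $T$ such that
\begin{equation}\label{eq:one}
\tau_T(r)\le C\exp\big(-c\,V(r/40)\big)\qquad\text{for all }r\ge0.
\end{equation}
If $\omega$ is integer-valued, $T$ can be chosen with values in $\{0,1\}$.
\end{theorem}
Here and below, $c,C>0$ depend only on the Cayley graph and on the law of $\omega_e$. The function $V(r/40)$ has the same growth type as $V$, and for groups of polynomial growth it is comparable to $V(r)$. Theorem \ref{th:one} is proved in Sections \ref{sec:field} and \ref{sec:one}.

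\subsubsection*{The optimal tail at a given radius}
If the rule may depend on $r$, the factor $40$ can be removed.
\begin{theorem}\label{th:sharp}
If $G$ is transient, then for all $r\ge0$,
\[
q^{V(r)}\le\tau^*(r)\le C\exp\big(-c\,V(r)\big).
\]
\end{theorem}
The proof is given in Section \ref{sec:sharp}.

\subsubsection*{Recurrent groups}
A recurrent group contains $\Z^D$ as a subgroup of finite index, with $D\in\{1,2\}$. The known picture for $\Z^D$ \cite{Lig,HoL} carries over, and Section \ref{sec:rec} gives a short proof.
\begin{theorem}\label{th:rec}
If $G$ is virtually $\Z^D$ with $D\in\{1,2\}$, then some rule satisfies $\tau_T(r)\le Cr^{-D/2}$ for all $r>0$, and every rule satisfies $\E|X|^{D/2}=\infty$.
\end{theorem}

\subsubsection*{Applications and open questions}
\begin{itemize}
\item A finitely generated infinite group carries an extra head scheme with finite mean if and only if it is transient.
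\item On the discrete Heisenberg group the optimal tail is $\exp(-\Theta(r^4))$. On the lamplighter group $\Z_2\wr\Z$ and the Baumslag--Solitar group $BS(1,2)$ it is $\exp(-e^{\Theta(r)})$. In each case one scheme has such a tail at all radii.
\item A rule with values in $\{0,1\}$ makes $X$ a function of $\omega$. For coin tosses, \eqref{eq:marg} then forces $1/p$ to be an integer. Under this necessary condition, Theorem \ref{th:one} gives a non-randomized extra head scheme.
\item Match each of two independent Poisson processes to the sites, and pair the two partners of each site. On any transient group this is a factor matching of the two processes with tail at most $C\exp(-cV(r/80))$.
\item We do not know whether the factor $40$ can be removed for a \emph{single} rule when $G$ is amenable and has superpolynomial growth.
\end{itemize}

\subsection{Transport rules and extra heads}\label{sec:rules}
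We use throughout the \emph{mass transport principle}: if $F_\omega(x,y)\ge0$ is equivariant, then $\E\sum_yF(e,y)=\E\sum_xF(x,e)$. It shows that for a bounded measurable $\Phi$,
\[
\E\,\Phi(X^{-1}\omega)=\E\Big[\Phi(\omega)\sum_xT(x,e)\Big].
\]
For coin tosses, the second condition in \eqref{eq:marg} therefore says that $X^{-1}\eta$ has the law of $\eta$ conditioned on $\eta_e=1$. This is the definition of an extra head scheme. The correspondence is due to \cite{HP}.

We need two standard facts. The first is Bernstein's inequality. Let $(\zeta_x)$ be i.i.d., centered, with a finite exponential moment. Let $A,v\ge1$, and let $w\ge0$ satisfy $\sup w\le A/v$ and $\sum w^2\le A/v$. Then $Z:=\sum_xw_x\zeta_x$ satisfies
\begin{equation}\label{eq:bern}
\P(|Z|>t)\le2\exp\big(-cv\min(t,t^2)\big),\qquad\text{hence}\qquad \E(|Z|-t)_+\le C_te^{-c_tv}\quad(t>0),
\end{equation}
with constants depending also on $A$ and on the law of $\zeta_e$.

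The second is the spectral gap of Bernoulli shifts, see \cite{LN}. If $G$ is non-amenable, there is $\lambda<1$ such that
\begin{equation}\label{eq:gap}
\Big\|\frac1{V(1)}\sum_{g\in B_1}F(g^{-1}\omega)\Big\|_{L^2(\P)}\le\lambda\|F\|_{L^2(\P)}\qquad\text{whenever }\E F=0.
\end{equation}

\subsection{Volume growth}
A virtually nilpotent group satisfies $V(r)\asymp r^D$ for an integer $D$ (Bass--Guivarc'h), and it is transient exactly when $D\ge3$. All other finitely generated groups are transient (Varopoulos). See \cite{Woe} for both facts.

We also use a theorem of Breuillard, Green and Tao \cite[Cor.~11.2]{BGT}. For every $\kappa\ge1$ there is $m_0$ with the following property: if a finite symmetric set $W\supset B_{m_0}$ satisfies $|W^2|\le\kappa|W|$, then $G$ is virtually nilpotent.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item If $G$ is not virtually nilpotent, then $|W^m|\ge c\,m^6|W|$ for every finite symmetric set $W\supset B_1$ and every $m\ge1$.
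\item If $G$ is transient, then $V(s)\ge c\,(s/t)^3V(t)$ for all $s\ge t\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\kappa=64$. Since $W^m\supset B_m$, we have $|W^{2m}|>64|W^m|$ for $m\ge m_0$. Iteration gives the first item with $c=(2m_0)^{-6}$. For the second, use $V(r)\asymp r^D$ with $D\ge3$ in the virtually nilpotent case. Otherwise apply the first item to $W=B_t$ and $m=\lfloor s/t\rfloor$.
\end{proof}

\subsection{Connection with the literature}
\subsubsection*{Euclidean lattices}
Extra head schemes go back to Thorisson \cite{Tho} and Liggett \cite{Lig}. The critical moment $d/2$ in dimensions $d\le2$ comes from \cite{Lig,HoL}. For $d\ge3$, Holroyd and Peres \cite{HP} deduced the tail $\exp(-cr^d)$ from Talagrand's matching theorem \cite{Tal}. In $\mathbb R^d$, the same tail was obtained without extra randomness by Mark\'o and Tim\'ar \cite{MT} for allocations, and by Tim\'ar \cite{Tim} for matchings. These works use the geometry of cubes in an essential way.

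\subsubsection*{Non-amenable graphs}
The closest result is the recent work of Spinka and Yakir \cite{SY}. On transitive unimodular non-amenable graphs, they construct a factor matching between a Poisson process and the vertex set with tail $\exp(-cV(r))$. For Poisson masses on a non-amenable group, this is stronger than Theorems \ref{th:one} and \ref{th:sharp}. Their setting provides uniform expansion, which amenable groups lack. To our knowledge, the optimal tail was not known on any amenable group of superpolynomial growth.

\subsubsection*{Borrowed tools}
Besides \cite{HL}, the relation between bounded fields and bounded transports appears in \cite{ST}. Flows built by telescoping dyadic averages were used in \cite{MU}. As in \cite{Tim}, we round fractional matchings with a theorem of Bowen, Kun and Sabok \cite{BKS}. In the non-amenable case we use the argument of Lyons and Nazarov \cite{LN}. Section \ref{sec:sharp} uses the contraction principle \cite{LT} and the route from growth to Nash inequalities of Coulhon and Saloff-Coste \cite{CSC}.

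\subsection{Notation, plan of the paper}
Kernels act by $(kf)(x):=\sum_yk(x,y)f(y)$. A \emph{factor set} is a measurable, equivariant function of $\omega$ whose values are sets. For $A\subset G$, the set $AB_r$ is the $r$-neighborhood of $A$.
\begin{itemize}
\item Section \ref{sec:field} is deterministic. It turns a dyadic electric field into a transport whose range is bounded by a local radius.
\item Section \ref{sec:one} estimates this radius and rounds the transport, which proves Theorem \ref{th:one}.
\item Section \ref{sec:sharp} proves Theorem \ref{th:sharp} by duality.
\item Section \ref{sec:rec} treats recurrent groups.
\end{itemize}

\section{From an electric field to a transport}\label{sec:field}
\subsection{The dyadic field and its radius}
Fix $\omega\in[0,\infty)^G$. For $j\ge0$, set
\[
k_j(x,y):=\frac{\1_{\dist(x,y)\le2^j}}{V(2^j)},\qquad\mu_0:=\omega,\qquad\mu_{j+1}:=k_j\mu_j.
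\]
The kernels $k_j$ are symmetric and stochastic. The \emph{field at scale $j$} is the antisymmetric function
\begin{equation}\label{eq:field}
\El_j(x,y):=k_j(x,y)\big(\mu_j(x)-\mu_j(y)\big),\qquad\div\El_j(x):=\sum_y\El_j(x,y)=\mu_j(x)-\mu_{j+1}(x).
\end{equation}
Thus $\sum_j\El_j$ is formally an electric field for the charge $\omega-1$.

With $\epsilon:=1/32$, define
\begin{align}
\rho_j(x)&:=2^j\min\Big\{2,\ \big(|\mu_j(x)-1|/\epsilon\big)^{4/5}\Big\},\label{eq:rho}\\
R(z)&:=\max\Big\{1,\ \sup_{j\ge0,\ x\in G}\Big[\rho_j(x)-\tfrac14\big(\dist(z,x)-2^j\big)_+\Big]\Big\}.\label{eq:R}
\end{align}
The \emph{radius} $R$ is either infinite everywhere, or finite and $\frac14$-Lipschitz. It satisfies $R(z)\ge\rho_j(x)$ whenever $\dist(z,x)\le2^j$.

\begin{proposition}\label{prop:det}
If $R$ is finite, there is $T\ge0$ satisfying \eqref{eq:marg} such that
\[
T(x,y)>0\ \Longrightarrow\ \dist(x,y)\le\tfrac{64}9R(x).
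\]
The map $\omega\mapsto T$ is measurable and equivariant.
\end{proposition}

Assume from now on that $R$ is finite. A \emph{$j$-pair} is a set $\{x,y\}$ with $0<\dist(x,y)\le2^j$. We call it \emph{rough} if $\max(R(x),R(y))>2^j$, and \emph{calm} otherwise. Let $\Ec_j$ be the restriction of $\El_j$ to calm $j$-pairs.

\begin{claim}\label{cl:pairs}
\begin{enumerate}
\item If $\{x,y\}$ is a rough $j$-pair, then $R(x),R(y)>\frac342^j$. Every $i$-pair with $i<j$ that contains $x$ or $y$ is rough.
\item If $\{x,y\}$ is a calm $j$-pair and $z$ lies on a geodesic from $x$ to $y$, then
\begin{equation}\label{eq:calm}
R(z)\le\tfrac542^j,\qquad|\El_j(x,y)|\le\frac{2\epsilon}{V(2^j)}\Big(\frac{R(z)}{2^j}\Big)^{5/4}.
\end{equation}
\item For every $x$, $\mu_j(x)\to1$ as $j\to\infty$.
\end{enumerate}
\end{claim}
\begin{proof}
The first item and the bound on $R(z)$ follow from the Lipschitz property. Now suppose that $R(x)\le2^j$. Then $\rho_j(x)\le2^j$, so the minimum in \eqref{eq:rho} is attained by its second term. Hence, for $\dist(z,x)\le2^j$,
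\[
|\mu_j(x)-1|=\epsilon\big(\rho_j(x)/2^j\big)^{5/4}\le\epsilon\big(R(z)/2^j\big)^{5/4}.
\]
Applying this to both $x$ and $y$ gives \eqref{eq:calm}. Taking $z=x$ gives the third item.
\end{proof}

\subsection{The rough part: local smoothing}
The rough part of the field can be realized by exchanging mass directly.

\begin{lemma}\label{lem:smooth}
There is a doubly stochastic kernel $M$ on $G$ such that $M(x,y)>0$ implies $\dist(x,y)\le\frac83R(x)$, and such that $\nu:=M\omega$ satisfies
\begin{equation}\label{eq:nu}
\nu=1+\sum_{j\ge0}\div\Ec_j.
\end{equation}
\end{lemma}
\begin{proof}
Let $M_j(x,y):=k_j(x,y)$ on rough $j$-pairs, and $M_j(x,y):=0$ for all other $x\ne y$. Choose the diagonal so that $M_j$ is stochastic. This kernel is symmetric and nonnegative.

Set $\nu_j:=\mu_j+\sum_{i<j}\div\Ec_i$, so that $\nu_0=\omega$. By \eqref{eq:field},
\[
\nu_j(x)-\nu_{j+1}(x)=\sum_{y:\ \{x,y\}\text{ a rough $j$-pair}}k_j(x,y)\big(\mu_j(x)-\mu_j(y)\big).
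\]
By the first item of Claim \ref{cl:pairs}, $\nu_j=\mu_j$ at both ends of every rough $j$-pair. We may thus replace $\mu_j$ by $\nu_j$ on the right, which gives $\nu_{j+1}=M_j\nu_j$.

Consider the doubly stochastic products $M_j\cdots M_0$. If $2^j\ge\frac43R(x)$, then $x$ lies in no rough $j$-pair, and left multiplication by $M_j$ does not change the row $x$. That row is therefore eventually constant, and is supported within distance $\sum_{2^j<\frac43R(x)}2^j<\frac83R(x)$ of $x$.

The column $y$ of $M_{j-1}\cdots M_0$ is supported within distance $2^j$ of $y$. If $2^j\ge2R(y)$, then $R\le\frac342^j$ on this set, so $M_j$ does not change that column. Hence the products converge to a doubly stochastic kernel $M$, and $\nu_j\to M\omega$ pointwise. The third item of Claim \ref{cl:pairs} now gives \eqref{eq:nu}.
\end{proof}

\subsection{The calm part: relays along geodesics}
A calm pair may be much longer than the range we allow. We pass its flux from hand to hand along a geodesic, with a spacing comparable to the local value of $R$.

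\begin{lemma}\label{lem:relay}
There is $Q\ge0$ on $G\times G$ with $\sum_bQ(a,b)=\nu(a)$ and $\sum_aQ(a,b)=1$, such that $Q(a,b)>0$ implies $\dist(a,b)\le\frac83R(b)$.
\end{lemma}
\begin{proof}
Fix a geodesic word for each $g\in G$, with prefixes $e=g_0,g_1,\dots,g_{|g|}=g$.

\paragraph{Step 1. Choosing the stops.}
Consider $j,x,g$ such that $\Ec_j(x,xg)>0$. Put $z_t:=xg_t$ and $\Sigma_t:=\sum_{1\le s\le t}1/R(z_s)$. Let $U$ be uniform in $[0,1)$. Declare $t$ to be a \emph{stop} if $t\in\{0,|g|\}$, or if $(\Sigma_{t-1},\Sigma_t]$ meets $U+\Z$. Since $R\ge1$, an index $0<t<|g|$ is a stop with probability $1/R(z_t)$.

If $s<t$ are consecutive stops, then $\Sigma_{t-1}-\Sigma_s<1$. Between them we have $R\le R(z_t)+(t-s)/4$, so $t-s-1<R(z_t)+(t-s)/4$. Therefore
\begin{equation}\label{eq:jump}
t-s<\tfrac43\big(R(z_t)+1\big)\le\tfrac83R(z_t).
\end{equation}
Send the amount $\Ec_j(x,xg)$ from each stop to the next one. Average over $U$ and sum over all such $j,x,g$. Call $F(a,b)\ge0$ the total amount sent from $a$ to $b$. Note that $F(z,z)=0$.

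\paragraph{Step 2. No site is overloaded.}
Fix $z$. Given $j$, $g\in B_{2^j}$ and $t$, there is exactly one $x$ with $xg_t=z$. By \eqref{eq:calm}, only scales with $2^j\ge\frac45R(z)$ contribute at $z$. For these scales, the probabilities that $t$ is a stop, summed over $1\le t\le|g|$, add up to at most
\[
\frac{2^j}{R(z)}+1\le\frac94\,\frac{2^j}{R(z)}.
\]
The sum over $g$ cancels the factor $1/V(2^j)$ in \eqref{eq:calm}. We obtain
\[
\sum_aF(a,z)\le\frac92\,\epsilon\sum_{j:\ 2^j\ge\frac45R(z)}\Big(\frac{R(z)}{2^j}\Big)^{1/4}\le\frac92\,\epsilon\,\frac{(5/4)^{1/4}}{1-2^{-1/4}}<30\epsilon<1.
\]
The same bound holds for $\sum_bF(z,b)$, so all the sums involved converge absolutely.

\paragraph{Step 3. Conclusion.}
Intermediate stops create no divergence. By \eqref{eq:nu},
\[
\sum_bF(z,b)-\sum_aF(a,z)=\sum_j\div\Ec_j(z)=\nu(z)-1.
\]
Define $Q:=F$ off the diagonal and $Q(z,z):=1-\sum_aF(a,z)\ge0$. This has the required marginals, and \eqref{eq:jump} bounds its range.
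\end{proof}

The last step is what makes the tail small. A site keeps what it receives and passes on part of its own mass. No piece of mass jumps twice, however long the geodesic is.

\begin{proof}[Proof of Proposition \ref{prop:det}]
Set
\[
T(x,y):=\sum_{a:\ \nu(a)>0}\frac{Q(a,x)}{\nu(a)}\,M(a,y)\,\omega_y.
\]
If $\nu(a)=0$, then $Q(a,\cdot)=0$ and $M(a,y)\omega_y=0$ for all $y$. So \eqref{eq:marg} follows from the two lemmas. A nonzero term has $\dist(x,a)\le\frac83R(x)$, hence $R(a)\le\frac53R(x)$ and
\[
\dist(x,y)\le\tfrac83R(x)+\tfrac83\cdot\tfrac53R(x)=\tfrac{64}9R(x).
\]
Every step of the construction is measurable and commutes with left translations.
\end{proof}

\section{One rule for all radii: proof of Theorem \ref{th:one}}\label{sec:one}
In this section $G$ is transient and $\omega$ satisfies \eqref{eq:ass}.

\subsection{The tail of the radius}
\begin{lemma}\label{lem:tail}
For all $r\ge0$, we have $\P(R(e)>r)\le C\exp(-cV(r/4))$.
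\end{lemma}
\begin{proof}
It suffices to treat large $r$. For $j\ge1$ put $v_j:=V(2^{j-1})$. The kernel $k_{j-1}\cdots k_0$ is doubly stochastic with entries at most $1/v_j$. So \eqref{eq:bern} applies to $\mu_j(x)-1$ with $v=v_j$.

If $R(e)>r$, there are $j$ and $x$ with $\rho_j(x)>r+\frac14(|x|-2^j)_+$. Since $\rho_j\le2^{j+1}$, this implies
\[
2^{j+1}>r,\qquad|x|<9\cdot2^j,\qquad|\mu_j(x)-1|>\epsilon(r/2^j)^{5/4}.
\]
The last threshold is smaller than $1$, and $V(9\cdot2^j)\le v_j^{18}$ by submultiplicativity. A union bound gives
\[
\P(R(e)>r)\le2\sum_{j:\ 2^{j+1}>r}v_j^{18}e^{-a_j},\qquad a_j:=c\,v_j\,(r/2^j)^{5/2}.
\]
We use the second item of Lemma \ref{lem:growth} twice. First, $v_j\ge c2^{3j}$, so $a_j\ge c\,v_j^{1/6}r^{5/2}$. For large $r$ this gives $v_j^{18}\le e^{a_j/2}$ for all $j$ in the sum. Second, $2^{j-1}>r/4$, so $v_j\ge c(2^j/r)^3V(r/4)$ and
\[
a_j\ge c\,(2^j/r)^{1/2}\,V(r/4).
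\]
Summing $e^{-a_j/2}$ over $j$ proves the lemma.
\end{proof}

In particular $R$ is finite almost surely, and Proposition \ref{prop:det} provides a transport rule $T$. We add one local averaging step:
\[
T'(x,y):=\sum_{x'}k_0(x,x')\,T(x',y).
\]
This is again a transport rule, and
\begin{equation}\label{eq:range}
T'(x,y)>0\ \Longrightarrow\ \dist(x,y)\le1+\tfrac{64}9\big(R(x)+\tfrac14\big)<10R(x).
\end{equation}
By Lemma \ref{lem:tail}, any rule whose support is contained in that of $T'$ satisfies \eqref{eq:one}. This proves the first assertion of Theorem \ref{th:one}.

\subsection{Rounding}
Let $\omega$ be integer-valued. Let $H$ be the bipartite graph whose vertices are the \emph{sites} $x\in G$ and the \emph{points} $(y,i)$ with $1\le i\le\omega_y$. We join $x$ to $(y,i)$ when $T'(x,y)>0$.

The weights $T'(x,y)/\omega_y$ form a fractional perfect matching of $H$. They lie in $(0,1)$, because every point has at least two neighbors. By \eqref{eq:range} and Cauchy--Schwarz, the mean degree of a site is at most
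\[
\|\omega_e\|_{L^2}\sum_y\P\big(10R(e)>|y|\big)^{1/2}.
\]
This is finite by Lemmas \ref{lem:tail} and \ref{lem:growth}. By mass transport, $H$ is almost surely locally finite.

The Bernoulli shift is essentially free, so $H$ defines a graphing, whose measurable matchings are the factor matchings of $H$. It remains to find a perfect one. The indicator that $x$ is matched to a point at $y$ will then be the desired rule.

\subsubsection*{Amenable groups}
We use the following theorem of \cite{BKS}, applied for the same purpose in \cite{Tim}. \emph{A locally finite hyperfinite bipartite graphing with one-ended components has a measurable perfect matching, provided it has a measurable fractional perfect matching with values in $(0,1)$ on all edges.}

Hyperfiniteness follows from amenability \cite{OW}. The group $G$ is one-ended, since two-ended groups are virtually $\Z$ and groups with infinitely many ends are non-amenable. By the definition of $T'$, two adjacent sites of $G$ have a common neighbor in $H$. In particular $H$ is connected.

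Remove a finite set $W$ of vertices from $H$. Let $W'$ be the finite set of sites that belong to $W$ or are adjacent to $W$ in $H$. The infinite component of $G\setminus W'$ contains all but finitely many sites, and it lies in a single component of $H\setminus W$. By local finiteness, that component also contains all but finitely many points. Thus $H$ is one-ended, and the theorem applies.

\subsubsection*{Non-amenable groups}
We follow \cite{LN}. Write $\iota(A)$ for the intensity of a factor set $A$ of sites or of points, and $N(A)$ for its neighborhood in $H$. Each side of $H$ has intensity $1$.

For a factor set $A$ of sites, \eqref{eq:gap} gives $\iota(AB_1)\ge\iota(A)+\kappa\,\iota(A)(1-\iota(A))$, with $\kappa:=1-\lambda$. By mass transport, taking neighbors in the support of $T$ does not decrease intensities, in either direction. Since $T'=k_0T$, every factor set $A$ contained in one side of $H$ satisfies
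\begin{equation}\label{eq:exp}
\iota(N(A))\ge\iota(A)+\kappa\,\iota(A)\big(1-\iota(A)\big).
\end{equation}

Start from the empty matching. In round $\ell\ge1$, flip augmenting paths of length at most $2\ell-1$ as follows. Give these paths a Borel coloring with countably many colors, in which intersecting paths have different colors \cite{KST}. Visit each color infinitely often, and at each visit flip all the augmenting paths of that color.

Let $u_\ell$ be the intensity of unmatched sites after round $\ell$, with $u_0=1$. It equals that of unmatched points. Each flip uses up one unmatched site. So the mean number of flips through a given site during round $\ell$ is at most $\ell u_{\ell-1}$, and the same bound holds for the points located at a given site. The round therefore converges, and leaves no augmenting path of length at most $2\ell-1$.

After this round, let $A_t$ be the set of sites reached from an unmatched site by an alternating path of length at most $2t$. Define the set of points $A'_t$ symmetrically. Let $4m+1\le2\ell-1$. For $t<m$, the set $N(A_t)$ is entirely matched into $A_{t+1}$, so $\iota(A_{t+1})\ge\iota(N(A_t))$. The same holds for $A'_t$.

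If $u_\ell>(1+\kappa/2)^{-m}$, then \eqref{eq:exp} forces $\iota(A_m),\iota(A'_m)>\frac12$. Then $N(A_m)$ meets $A'_m$, which yields an augmenting path of length at most $4m+1$, a contradiction. Hence $u_\ell\le Ce^{-c\ell}$ and $\sum_\ell\ell u_{\ell-1}<\infty$. Each vertex changes its partner finitely many times, and the limit is a factor perfect matching. This completes the proof of Theorem \ref{th:one}.\qed

\section{The optimal tail at a given radius: proof of Theorem \ref{th:sharp}}\label{sec:sharp}
If $G$ is virtually nilpotent, then $V(r/40)\ge cV(r)$ and Theorem \ref{th:one} suffices. For the other groups we cannot afford to compose two transports, since this may double the range. We use the field to verify Hall's condition instead.

\subsection{An equivariant Hall lemma}
\begin{lemma}\label{lem:hall}
For every integer $r\ge1$ there is a factor set $A\subset G$ such that
\[
\tau^*(r)\le\delta_r(A):=\E[\omega_e\1_{e\in A}]-\P(e\in AB_r).
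\]
\end{lemma}
\begin{proof}
Call an equivariant $T\ge0$ a \emph{partial rule} if it vanishes at distances larger than $r$ and satisfies \eqref{eq:marg} with $\le$ in place of $=$. The vectors $(T(e,y))_{y\in B_r}$ of partial rules form a bounded closed convex subset of $L^2(\P)^{B_r}$. So some partial rule $T$ maximizes $m(T):=\E\sum_yT(e,y)$.

Let $A$ be the set of endpoints $y_n$ of sequences $y_0,x_1,y_1,\dots,x_n,y_n$, with $n\ge0$, in which $y_0$ has unused mass, $\dist(y_{i-1},x_i)\le r$ and $T(x_i,y_i)>0$.

We claim that almost surely every site of $AB_r$ receives mass $1$. Otherwise, there are a deterministic sequence $y_0,x_1,\dots,y_n,x_{n+1}$ with $\dist(y_{i-1},x_i)\le r$ and a number $\gamma>0$ for which the following has positive probability. The unused mass at $y_0$, the numbers $T(x_i,y_i)$, and the unused capacity at $x_{n+1}$ all exceed $\gamma$. Along every translate of the sequence on which this occurs, add $\gamma/(n+1)$ to each $T(x_{i+1},y_i)$ and subtract it from each $T(x_i,y_i)$. A given pair undergoes at most $n$ subtractions. A given element is the start of at most one translate, and the end of at most one. We obtain a partial rule with larger $m$, a contradiction.

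When $T(x,y)>0$, we have $x\in AB_r$ if and only if $y\in A$. All the unused mass lies in $A$. Mass transport thus gives
\[
\P(e\in AB_r)=\E[\omega_e\1_{e\in A}]-\big(1-m(T)\big).
\]

It remains to complete $T$, which we do greedily as in \cite{HP}. Enumerate $G=\{g_1,g_2,\dots\}$. At step $i$, each site $x$ takes as much of the unused mass at $xg_i$ as it can. In the limit, unused mass and unused capacity cannot both be present. By ergodicity one of them vanishes almost surely. They have equal means, so both vanish. The resulting rule has tail at $r$ at most $1-m(T)=\delta_r(A)$.
\end{proof}

Let $m\ge1$ be an integer depending only on the Cayley graph and the law of $\omega_e$, to be chosen below. For $n\ge1$, let $b_n$ be the kernel that averages over balls of radius $n$, and put
\[
K:=k_0^m\,b_n\,k_0^m,\qquad r:=n+2m,\qquad v:=V(n).
\]
The kernel $K$ is symmetric and stochastic. It has range $r$, and its entries are at most $1/v$. Since $v\ge V(r)/V(2m)$, Theorem \ref{th:sharp} follows from Lemma \ref{lem:hall} once we show that every factor set $A$ satisfies
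\begin{equation}\label{eq:goal}
\delta_r(A)\le Ce^{-cv}.
\end{equation}
In both cases below we write $\xi:=\omega-1$, and we start from the pointwise inequality
\begin{equation}\label{eq:square}
\1_A\le(K\1_{AB_r})^2,
\end{equation}
valid for every set $A$ because $K\1_{AB_r}=1$ on $A$.

\subsection{Amenable groups of superpolynomial growth}
Take $m=1$. For finitely supported $f$, put $f_g(x):=f(xg)$ and
\[
\Dir(f):=\|f\|_2^2-\|Kf\|_2^2=\frac12\sum_gK^2(e,g)\|f-f_g\|_2^2.
\]
We first show that charges smoothed by $K$ have a small electric potential, uniformly in $n$.

\begin{lemma}\label{lem:green}
The kernel $\Gamma:=\sum_{t\ge0}K^{2t+1}$ satisfies $\sum_y\Gamma(e,y)^2\le C/v$ and $\sup_y\Gamma(e,y)\le C/v$.
\end{lemma}
\begin{proof}
Let $f\ne0$ be finitely supported. Put $C_0:=4V(1)^2$ and
\[
W:=\{g\in B_{2r}:\|f-f_g\|_2^2\le C_0\Dir(f)\}.
\]
This set is symmetric. By Markov's inequality it carries at least half of the mass of $K^2(e,\cdot)$, so $|W|\ge v/2$. It also contains $B_1$. Indeed $\|Kf\|_2\le\|k_0f\|_2$, so for $s\in B_1$,
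\[
\Dir(f)\ge\|f\|_2^2-\|k_0f\|_2^2\ge\tfrac12V(1)^{-2}\|f-f_s\|_2^2.
\]
Lemma \ref{lem:growth} now gives $|W^l|\ge c\,l^6v$ for all $l\ge1$.

For $g\in W^l$, the triangle inequality gives $\|f-f_g\|_2\le l(C_0\Dir(f))^{1/2}$. The average of $f_g$ over $g\in W^l$ has $\ell^2$ norm at most $|W^l|^{-1/2}\|f\|_1$. Hence
\[
\|f\|_2\le Cl\,\Dir(f)^{1/2}+Cl^{-3}v^{-1/2}\|f\|_1\qquad\text{for all integers }l\ge1.
\]
Apply this to $f=K^t(\cdot,e)$ with $t\ge1$, and put $h_t:=v\|f\|_2^2\le1$. We get
\[
h_t^{1/2}\le Cl\,(h_t-h_{t+1})^{1/2}+Cl^{-3}.
\]
Choose $l$ of order $h_t^{-1/6}$, so that the last term is at most $\frac12h_t^{1/2}$. Then $h_t-h_{t+1}\ge ch_t^{4/3}$, which gives $h_{t+1}^{-1/3}-h_t^{-1/3}\ge c$ and $h_t\le Ct^{-3}$.

Thus $\|K^t(e,\cdot)\|_2\le Ct^{-3/2}v^{-1/2}$. By Cauchy--Schwarz, $K^t(e,y)\le Ct^{-3}/v$ for $t\ge2$, and this also holds for $t=1$. Both bounds are summable in $t$.
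\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]\leavevmode
\paragraph{Step 1. Localization.}
Let $\Lambda\subset G$ be finite, and put $\Lambda':=\Lambda B_r$. For $U=(A\cap\Lambda)B_r\subset\Lambda'$, inequality \eqref{eq:square} gives
\[
\sum_{x\in A\cap\Lambda}\omega_x-|U|\le\sum_x\xi_x\,(K\1_U)(x)^2-\Dir(\1_U).
\]
Since $U\subset AB_r\cap\Lambda'$, taking expectations yields
\begin{equation}\label{eq:loc}
|\Lambda|\,\E[\omega_e\1_{e\in A}]-|\Lambda'|\,\P(e\in AB_r)\le\E\max_{U\subset\Lambda'}\Big[\sum_x\xi_x(K\1_U)(x)^2-\Dir(\1_U)\Big].
\end{equation}

\paragraph{Step 2. Removing the square.}
Let $\zeta:=\omega-\omega'$, where $\omega'$ is an independent copy of $\omega$. By Jensen's inequality, replacing $\xi$ by $\zeta$ can only increase the right-hand side of \eqref{eq:loc}.

The variables $\zeta_x$ are independent and symmetric. For $s\ge0$ and functions $h$ and $a$ of $U$, with $0\le a\le1$, we have
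\[
\max_{U,U'}\big[h(U)+h(U')+s\big(a(U)^2-a(U')^2\big)\big]\le\max_{U,U'}\big[h(U)+h(U')+2s\big(a(U)-a(U')\big)\big].
\]
Indeed $a\mapsto a^2$ is $2$-Lipschitz on $[0,1]$, and $U$ and $U'$ can be exchanged. Apply this to one coordinate $x$ at a time, conditioning on $|\zeta_x|=s$ and on the other coordinates. The right-hand side of \eqref{eq:loc} is then at most
\begin{equation}\label{eq:lin}
\E\max_{U\subset\Lambda'}\Big[2\sum_{x\in U}(K\zeta)(x)-\Dir(\1_U)\Big].
\end{equation}

\paragraph{Step 3. Using the field.}
The stationary potential $\Psi:=\Gamma\zeta$ is well defined in $L^2$ by Lemma \ref{lem:green}, and it solves $(I-K^2)\Psi=K\zeta$. So $K\zeta$ is the divergence of the field $K^2(x,y)(\Psi(x)-\Psi(y))$. Moreover $\Dir(\1_U)=\sum_{x\in U,\,y\notin U}K^2(x,y)$. The bracket in \eqref{eq:lin} therefore equals
\[
\sum_{x\in U,\ y\notin U}K^2(x,y)\big(2\Psi(x)-2\Psi(y)-1\big),
\]
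which is at most
\[
2\sum_{x\in\Lambda'}\sum_yK^2(x,y)\Big[\big(|\Psi(x)|-\tfrac14\big)_++\big(|\Psi(y)|-\tfrac14\big)_+\Big].
\]
This bound does not depend on $U$. By Lemma \ref{lem:green} and \eqref{eq:bern}, its expectation is at most $C|\Lambda'|e^{-cv}$. Divide \eqref{eq:loc} by $|\Lambda'|$, and let $\Lambda$ run through F\o lner sets with $|\Lambda B_r|/|\Lambda|\to1$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Non-amenable groups}
Choose $L$ such that $\omega^>:=\omega\1_{\omega>L}$ has mean at most $\frac18$. Then choose $m$ such that $L\lambda^{4m}\le\frac14$, with $\lambda$ as in \eqref{eq:gap}.

Put $\alpha:=\P(e\in AB_r)$ and $f:=\1_{AB_r}-\alpha$. Below, all equivariant functions are evaluated at $e$. We have
\[
|f|\le1,\qquad\E f=0,\qquad\E f^2=\alpha(1-\alpha),\qquad\E|f|=2\alpha(1-\alpha).
\]
By mass transport, $K$ is self-adjoint on equivariant functions. So \eqref{eq:square} gives
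\[
\E[\omega\1_A]\le\E\big[\omega(\alpha+Kf)^2\big]=\alpha^2+2\alpha\,\E[(K\xi)f]+\E\big[\omega(Kf)^2\big].
\]
By \eqref{eq:bern},
\[
2\alpha\,\E[(K\xi)f]\le\tfrac14\E|f|+2\,\E\big(|K\xi|-\tfrac18\big)_+\le\tfrac12\alpha(1-\alpha)+Ce^{-cv}.
\]
For the last term, \eqref{eq:gap} gives $\E(Kf)^2\le\lambda^{4m}\E f^2$. Using also $(Kf)^2\le K(f^2)$ and \eqref{eq:bern}, we find
\begin{align*}
\E\big[\omega(Kf)^2\big]&\le L\lambda^{4m}\,\E f^2+\E\big[(K\omega^>)f^2\big]\\
&\le\tfrac12\E f^2+\E\big(K\omega^>-\tfrac14\big)_+\le\tfrac12\alpha(1-\alpha)+Ce^{-cv}.
\end{align*}
Altogether $\E[\omega\1_A]\le\alpha+Ce^{-cv}$. This is \eqref{eq:goal}, and Theorem \ref{th:sharp} is proved.\qed

\section{Recurrent groups: proof of Theorem \ref{th:rec}}\label{sec:rec}
Here $V(r)\asymp r^D$ with $D\in\{1,2\}$.

\subsection{Construction of a rule}
At step $j=0,1,\dots$, move the amount $\El_j(x,y)_+$ from $x$ to $y$, taking it proportionally from all the mass present at $x$. This is possible because $\sum_y\El_j(x,y)_+\le\mu_j(x)$. By \eqref{eq:field}, step $j$ turns $\mu_j$ into $\mu_{j+1}$.

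The mean mass per site moved at step $j$ is at most
\[
2\,\E|\mu_j(e)-1|\le CV(2^{j-1})^{-1/2}\le C2^{-jD/2}.
\]
This is summable, so almost every piece of mass eventually stops. The final distribution is the $L^1(\P)$ limit of $\mu_j$, namely $1$, and we have defined a transport rule. Mass that does not move at any step $i\ge j$ travels less than $2^j$. Hence $\tau_T(2^j)\le C2^{-jD/2}$.

\subsection{The critical moment is infinite}
The argument is a variant of the cancellation argument of \cite{HPPS}. Suppose that a rule $T$ has $\E|X|^{D/2}<\infty$, and fix $\gamma>0$. Let $\widetilde T$ be the equivariant function with
\[
\widetilde T(e,y):=\1_{|y|\le n}\,\E\big[T(e,y)\mid\omega|_{B_n}\big].
\]
By martingale convergence and dominated convergence, we can fix $n$ such that $\E\sum_y|T-\widetilde T|(e,y)\,|y|^{D/2}\le\gamma$.

Let $\varphi(x):=(1-|x|/r)_+$ with $r$ large. By \eqref{eq:marg},
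\[
Z:=\sum_x\varphi(x)(\omega_x-1)=\sum_{x,y}T(x,y)\big(\varphi(y)-\varphi(x)\big).
\]
Independence gives $\E Z^2\ge cr^D$ and $\E Z^4\le C(\E Z^2)^2$. By H\"older's inequality, $\E|Z|\ge cr^{D/2}$.

Now split $T=\widetilde T+(T-\widetilde T)$ on the right-hand side. We have $|\varphi(y)-\varphi(x)|\le(\dist(x,y)/r)^{D/2}$, and this difference vanishes unless $x$ or $y$ lies in $B_r$. So the contribution of $T-\widetilde T$ has $L^1$ norm at most
\[
2V(r)r^{-D/2}\gamma\le C\gamma r^{D/2}.
\]
The contribution of $\widetilde T$ has mean zero, because $\sum_x(\varphi(xg)-\varphi(x))=0$ for every $g$. It is a sum over $x\in B_{r+n}$ of terms bounded by $C_n/r$, which are independent at distances larger than $2n$. Its variance is thus at most $C_nr^{D-2}$.

Letting $r\to\infty$ gives $c\le C\gamma$, which is false for small $\gamma$.\qed

\end{document}
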